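\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\define}{\textbf}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\lct}{lct}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
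\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Invariant cycles in arc spaces and equivariant cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E18, 14C15, 55N91, 14M27}

\begin{abstract}
Anderson and Stapledon described the equivariant cohomology of a smooth $G$-variety $X$ by invariant cycles in its arc space, assuming that the generic stabilizer is unipotent and that the arc space has an equivariant affine paving. We remove the second assumption and show that the first is necessary. When the generic stabilizer is unipotent, the integral equivariant Chow ring, over any field, is the group of $J_\infty G$-invariant cycles in $J_\infty X$ modulo invariant rational equivalence. Over $\C$, the equivariant cohomology is computed by an invariant cell decomposition of $J_\infty X$. The order of jets that we use in each degree is optimal up to an additive constant, and exactly optimal for solvable groups. With $G$-invariant cycles, both descriptions hold for every faithful action.

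As applications, we determine the ring spanned by invariant cycles for every smooth spherical variety, and prove two conjectures of Anderson and Stapledon on determinantal contact loci.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let a connected linear algebraic group $G$ act on a smooth variety $X$. The equivariant cohomology ring $H_G^*X$ and Chow ring $A_G^*X$ are usually nonzero in infinitely many degrees, so the invariant subvarieties of $X$ account for only a small part of them. Anderson and Stapledon \cite{AS} proposed to look for the missing cycles in the arc space $J_\infty X$, on which the arc group $J_\infty G$ acts. Their main result \cite[Theorem~5.7]{AS} concerns complex varieties on which $G$ acts with unipotent stabilizers outside an invariant closed subset $D$. It says that if $J_\infty X\setminus J_\infty D$ has an \emph{equivariant affine paving}, by families of orbits parametrized by affine spaces, then the closures of these families form a $\Z$-basis of $H_G^*X$.

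The paving is a strong hypothesis. It excludes torsion, odd cohomology and non-algebraic classes, and it already fails for $\C^*$ acting on the plane with weights $2$ and $3$ (Example~\ref{ex:23}). In this article we dispense with it, and find exactly when invariant cycles in the arc space describe $A_G^*X$ and $H_G^*X$.

For a group $\Gamma$ acting on $Y$, let $\CH^k(Y;\Gamma)$ be the group of invariant cycles of codimension $k$, modulo divisors of invariant rational functions on invariant subvarieties. Write $J_mX$ for the scheme of $m$-jets, and put
\[
 \delta=\codim\{x\in X \mid \text{the stabilizer of $x$ is not unipotent}\}.
\]
Thus $\delta>0$ means that the generic stabilizer is unipotent. Our first main theorem gives generators and relations, with integer coefficients.

\bigskip\noindent{\bf Theorem~\ref{t:chow}.} {\em Over any field, the map
\[
 \CH^k(J_mX;J_mG)\longrightarrow A_G^kX
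\]
is an isomorphism for $k\le (m+1)\delta$. In particular, if $\delta>0$ then $A_G^*X=\CH^*(J_\infty X;J_\infty G)$. If the kernel of the action is unipotent, then $A_G^*X=\CH^*(J_\infty X;G)$, whatever the stabilizers are.}
\bigskip

The range is sharp for each individual action. Over $\C$, if $\delta<\infty$, the map fails to be surjective in degree $(m+1)\delta+r$ for every $m$. Here $r$ is at most the dimension of a faithful representation of $G$, and $r=1$ if $G$ is solvable (Proposition~\ref{p:sharp}). For comparison, the range in \cite[Lemma~5.2 and Remark~5.3]{AS} is governed by the log canonical thresholds of the components of $D$. These depend on singularities, and the smallest of them is at most $\codim D\le\delta$.

To reach all of $H_G^*X$, we allow families of orbits parametrized by $\R^n$. A decomposition into such cells then always exists, and the hypothesis on stabilizers becomes necessary and sufficient.

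\bigskip\noindent{\bf Theorem~\ref{t:main}.} {\em Over $\C$, the following are equivalent.
\begin{enumerate}
\item The generic stabilizer is unipotent.
\item The map $\CH^*(J_\infty X;J_\infty G)\to A_G^*X$ is an isomorphism.
\item This map is surjective.
\item $J_\infty X$ has a $J_\infty G$-invariant cell filtration, and its cellular cochain complex computes $H_G^*X$.
\item For all $p$, every class in $H_G^pX$ is supported on a $J_\infty G$-invariant closed semialgebraic cylinder of real codimension at least $p$.
\end{enumerate}
The same holds with $G$ in place of $J_\infty G$ and the kernel of the action in place of the generic stabilizer.}
\bigskip

Corollary~\ref{c:basis} says what remains of the basis statement without a paving. In \S\ref{s:mult} we describe the product: two invariant cylinders can be fused into an effective invariant cycle which represents the product of their classes.

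We give two applications. Spherical varieties, whose study in this setting was proposed in \cite[\S11]{AS}, typically have $\delta=0$. For every smooth spherical variety we show that the $J_\infty G$-invariant cylinders form a $\Z$-basis of a subring of $H_G^*X$, namely the deformed group ring of the colored fan (Theorem~\ref{t:spherical}). For $GL_n$ acting on matrices, we identify the basis found in \cite{AS} with the monomials in Chern classes, which proves \cite[Conjectures~10.6 and~10.11]{AS} (Theorem~\ref{t:gln} and Corollary~\ref{c:flag}).

Several earlier results are close to ours. Invariant cycles on $X$ itself compute $A_G^*X\otimes\Q$ for proper actions \cite{EG}, and for a torus they generate $A_G^*X$ as a module over $A_G^*(\mathrm{pt})$ \cite{BriChow}. The groups $\CH^*(Y;\Gamma)$ are the naive Chow groups of the stack $[Y/\Gamma]$, as in \cite{Kresch}; we compare them with equivariant Chow groups by Rost's spectral sequence \cite{Rost}. Our study of stabilizers refines \cite[Proposition~4.5]{AS}, and starts from the same reduction to a torus. Stabilizers of jets also appear in \cite[\S4]{SU}, and the tendency of effective actions to become free on jets is familiar in differential geometry \cite{Olver}. Fusion by colliding points comes from the theory of factorization \cite{BD,KV}. Xu and Zuo \cite{XZ} recently used such a degeneration to compute the Hilbert series of the main component of the jet scheme of a single determinantal variety. Stanley--Reisner rings occur in the equivariant cohomology of regular embeddings \cite{BDP}, and in motivic integration on horospherical varieties \cite{BM}.

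\medskip\noindent
{\it Notation and conventions.} The group $G$ is smooth, connected and affine over a field $\Bbbk$, and $X$ is a smooth, separated, geometrically irreducible $G$-variety. Stabilizers and kernels are group schemes, and $\codim\emptyset=\infty$. We take $\Bbbk=\C$ in Proposition~\ref{p:sharp} and in \S\ref{s:cells} and \S\S\ref{s:spherical}--\ref{s:final}; elsewhere $\Bbbk$ is arbitrary. Coefficients are integers unless stated otherwise.

\section{Equivariant Chow groups and cylinders}\label{s:background}

Let a smooth connected affine group $\Gamma$ act on a smooth variety $Y$, and fix $k$. Choose a representation $V$ and an open set $U\subseteq V$, with complement of codimension greater than $k+1$, such that $Y\times U$ is a $\Gamma$-torsor over a scheme $Y_\Gamma$ \cite[Lemma~9 and Proposition~23]{EG}. By definition, $A^k_\Gamma Y=A^k(Y_\Gamma)$.

Let $Z^k(Y;\Gamma)$ be the free abelian group on the invariant integral closed subschemes of codimension $k$. We set
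\[
 \CH^k(Y;\Gamma)=\operatorname{coker}\Bigl(\operatorname{div}\colon
 \bigoplus_{W}\bigl(\Bbbk(W)^\Gamma\bigr)^\times\longrightarrow Z^k(Y;\Gamma)\Bigr),
\]
where $W$ runs over the invariant integral closed subschemes of codimension $k-1$. Sending a subscheme $W$ to $W_\Gamma=(W\times U)/\Gamma$ defines a map $\CH^k(Y;\Gamma)\to A^k_\Gamma Y$.

For an equidimensional scheme $S$ of finite type over a field, Rost \cite{Rost} constructs a complex of Milnor $K$-groups
\[
 C^i(S,n)=\bigoplus_{s\in S,\ \codim s=i}K^M_{n-i}(\kappa(s)),
\]
whose cohomology we denote by $A^i(S,n)$. The last differential is the divisor map, so $A^n(S,n)=A^n(S)$. The group $A^i(S,n)$ is unchanged by deleting a closed subset of codimension greater than $i+1$, and by pulling back to an affine bundle \cite[Proposition~8.6]{Rost}.

We refer to \cite{EM} for jet schemes. The truncation $J_mX\to J_{m-1}X$ is an affine bundle. The group $J_mG$ is the semidirect product of the constant jets $G$ with a unipotent group, which is filtered by copies of the Lie algebra of $G$. Homotopy invariance therefore gives
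\[
 A_G^*X=A_G^*(J_mX)=A^*_{J_mG}(J_mX),
\]
and similarly in cohomology.

A \define{cylinder} in $J_\infty X$ is the preimage of a constructible subset of some $J_mX$. We also speak of semialgebraic cylinders and of cylinder subschemes. Codimensions and classes are computed at any level $m$ from which the cylinder is pulled back. We define
\begin{align*}
 \CH^k(J_\infty X;J_\infty G)&=\varinjlim_m\CH^k(J_mX;J_mG),\\
 \CH^k(J_\infty X;G)&=\varinjlim_m\CH^k(J_mX;G).
\end{align*}
These groups are generated by the invariant irreducible closed cylinders. For a function or subscheme $f$, the arcs of order at least $e$ along $f$ form a cylinder subscheme $\Cont^{\ge e}(f)$. Those of order exactly $e$ form a cylinder $\Cont^e(f)$.

\section{Stabilizers of jets}\label{s:stab}

The \define{non-unipotent locus} of an action is the set of points whose stabilizer is not unipotent. The next proposition computes it for jets. We may assume here that $\Bbbk$ is algebraically closed.

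Fix a maximal torus $T\subseteq G$. Let $\mathcal F$ be the set of connected components of the fixed schemes $X^\mu$, where $\mu\subseteq T$ runs over the subgroups isomorphic to $\mu_\ell$ for a prime $\ell$. We allow $\ell=\operatorname{char}\Bbbk$. Each $F\in\mathcal F$ is smooth, since $\mu$ is linearly reductive. The set $\mathcal F$ is finite: by Sumihiro's theorem $X$ is covered by finitely many $T$-stable affine open sets, and after embedding one of these in a representation, each $X^\mu$ is cut out by a coordinate subspace.

\begin{proposition}\label{p:stab}
\leavevmode
\begin{enumerate}
\item The non-unipotent locus for $J_mG$ acting on $J_mX$ is
\[
 \bigcup_{F\in\mathcal F}J_mG\cdot J_mF .
\]
We have $\codim(J_mG\cdot J_mF)\ge(m+1)\codim(G\cdot F)$, with equality in characteristic zero. Hence this locus has codimension at least $(m+1)\delta$.
\item If the kernel of the action on $X$ is unipotent, the non-unipotent locus for $G$ acting on $J_mX$ has codimension at least $m+1-\dim G$.
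\end{enumerate}
\end{proposition}

\begin{proof}
Over an algebraically closed field, an affine algebraic group is unipotent if and only if it contains no $\mu_\ell$ \cite[Exp.~XVII, 4.6.1]{SGA3}. In a smooth connected affine group, every $\mu_\ell$ is conjugate into a given maximal torus. This is \cite[11.10]{Borel} if $\ell$ is invertible. Otherwise $\mu_\ell$ is determined by its Lie algebra, and we apply \cite[11.8]{Borel} to a generator of the latter.

The constant jets $T$ form a maximal torus of $J_mG$, and $(J_mX)^\mu=J_m(X^\mu)$ by the functorial definitions of both sides. This proves the description of the locus in (1). Taking $m=0$ shows that $\delta=\min_F\codim(G\cdot F)$.

Let $Y$ be the smooth locus of $\overline{G\cdot F}$, and let $\Omega$ be its preimage in $G\times F$. The variety $J_m(G\times F)$ is irreducible, and its dense open subset $J_m\Omega$ maps into $J_mY$. So its image $J_mG\cdot J_mF$ has dimension at most $(m+1)\dim Y$. In characteristic zero $\Omega\to Y$ is generically smooth, so $J_m\Omega\to J_mY$ is dominant and equality holds.

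In (2), the same argument shows that the locus is $\bigcup_F G\cdot J_mF$. No $\mu$ acts trivially, so every $F$ has positive codimension, and $\codim J_mF\ge m+1$.
\end{proof}

\section{Invariant cycles and equivariant Chow groups}\label{s:chow}

In this section we prove the following theorem, and show that its range cannot be improved.

\begin{theorem}\label{t:chow}
The map $\CH^k(J_mX;J_mG)\to A^k_GX$ is an isomorphism for $k\le(m+1)\delta$. If the kernel of the action is unipotent, then the map $\CH^k(J_mX;G)\to A^k_GX$ is an isomorphism for $k\le m+1-\dim G$.
\end{theorem}

Let $\Gamma$ be a smooth connected affine group, and let $W$ be an integral $\Gamma$-variety. The stack $[W/\Gamma]$ has a dense open substack which is a gerbe over an integral scheme \cite[Tag~06RC]{Stacks}. The function field of that scheme is $K=\Bbbk(W)^\Gamma$. We write $\cG_W$ for the generic fiber, a gerbe over $K$. Let $U_n$ be the group of upper triangular unipotent $n\times n$ matrices.

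\begin{lemma}\label{l:gerbe}
If $\Gamma$ acts with unipotent stabilizers on a dense open subset of $W$, then $\cG_W\cong[\A^N_K/U_n]$ for some action of some $U_n$ on an affine space over $K$.
\end{lemma}

\begin{proof}
Over $\overline K$ the gerbe becomes $BH$, where $H$ is a unipotent stabilizer. For any nonzero vector bundle $\mathcal E$ on $\cG_W$, flat base change gives
\[
 H^0(\cG_W,\mathcal E)\otimes_K\overline K=(\mathcal E_{\overline K})^H\ne0 .
\]
A nonzero section vanishes nowhere. By induction on the rank, $\mathcal E$ has a complete flag of subbundles with trivialized quotients.

Apply this to the bundle associated with a faithful representation of $\Gamma$, of dimension $n$. We obtain a morphism $\cG_W\to BU_n$ which is geometrically given by an embedding $H\subseteq U_n$. Thus $\cG_W=[O/U_n]$, where $O_{\overline K}\cong U_n/H$. The latter is a smooth affine variety, so $O$ is a smooth affine $K$-variety, homogeneous under $U_n$. By a theorem of Rosenlicht, over any field a homogeneous variety under a split unipotent group is an affine space; see \cite[Theorem~1 and the final remark]{BriHom}.
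\end{proof}

\begin{proposition}\label{p:compare}
Let $\Gamma$ act on a smooth variety $Y$. If the non-unipotent locus has codimension at least $k$, then $\CH^k(Y;\Gamma)\to A^k_\Gamma Y$ is an isomorphism.
\end{proposition}

\begin{proof}
The scheme $Y_\Gamma$ is open in the vector bundle $[(Y\times V)/\Gamma]$ over $[Y/\Gamma]$. Each point $y\in Y_\Gamma$ lies over the generic point of $[W/\Gamma]$ for a unique invariant integral closed subscheme $W=W(y)$. If $y'$ is a specialization of $y$, then $W(y')\subseteq W(y)$. So the conditions $\codim W(y)\ge p$ define a finite decreasing filtration of $C^\bullet(Y_\Gamma,k)$ by subcomplexes.

The points with $W(y)=W$ are those of $F_W=Y_\Gamma\times_{[Y/\Gamma]}\cG_W$. This is a localization of $W_\Gamma$, of finite type over $K=\Bbbk(W)^\Gamma$. Hence the $p$th graded piece of the filtration is
\[
 \bigoplus_{\codim W=p}C^{\bullet-p}(F_W,k-p).
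\]
It vanishes for $p>k$. For $p=k$ it is $Z^k(Y;\Gamma)$, placed in degree $k$.

If $p<k$, then Lemma~\ref{l:gerbe} applies to $W$. Put $\widetilde F=F_W\times_{\cG_W}\A^N_K$. On the one hand, $\widetilde F$ is a $U_n$-torsor over $F_W$, hence an iterated affine bundle. On the other hand, it is an open subset of a vector bundle on $\A^N_K$, with complement of codimension greater than $k+1$. Therefore pullback induces isomorphisms
\[
 A^q(\Spec K,k-p)\cong A^q(\widetilde F,k-p)\cong A^q(F_W,k-p)\qquad(q\le k).
\]
For $q>k$ the first and last groups both vanish.

It follows that the spectral sequence of the filtration has $E_1^{p,q}=0$ for $q\neq0$, and
\[
 E_1^{k-1,0}=\bigoplus_{\codim W=k-1}\bigl(\Bbbk(W)^\Gamma\bigr)^\times,\qquad E_1^{k,0}=Z^k(Y;\Gamma).
\]
So $A^k(Y_\Gamma)$ is the cokernel of the differential between these two groups. This differential takes $f$ to its divisor on $W_\Gamma$. That divisor corresponds to the divisor of $f$ on $W$, since both have the same smooth pullback to $W\times U$.
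\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:chow}]
Apply Proposition~\ref{p:compare} to $Y=J_mX$, with $\Gamma=J_mG$ or $\Gamma=G$, and use Proposition~\ref{p:stab}.
\end{proof}

We say that a class is \define{supported} on a closed invariant set if it restricts to zero on the complement.

\begin{proposition}\label{p:sharp}
Let $\Bbbk=\C$, and let $G$ have a faithful representation of dimension $n$.
\begin{enumerate}
\item Suppose $\delta<\infty$. There is an integer $r$ with $1\le r\le n$, and with $r=1$ if $G$ is solvable, such that the following holds. For every $m$, there is a class $\alpha_m\in A_G^{(m+1)\delta+r}X$ whose image in cohomology is not supported on any $J_mG$-invariant closed semialgebraic subset of $J_mX$ of real codimension greater than $2(m+1)\delta$. If $\delta=0$, then $\alpha_m$ is independent of $m$.
\item If the kernel of the action is not unipotent, there is a class of positive degree in $A_G^*X$ whose image in cohomology is not supported on any proper $G$-invariant closed subset of any $J_mX$.
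\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\mu\cong\mu_\ell$ in $T$ and a component $F$ of $X^\mu$ with $\codim(G\cdot F)=\delta$. Choose a representation $E$ of $G$ on which $\mu$ acts nontrivially: the faithful one, or a character if $G$ is solvable. Let $r$ be the number of nontrivial weights of $\mu$ on $E$, counted with multiplicity. By Proposition~\ref{p:stab}, $W=\overline{J_mG\cdot J_mF}$ has codimension $(m+1)\delta$. Set
\[
 \alpha_m=[W]\cdot c_r^G(E).
\]

Let $Z$ be an invariant closed semialgebraic set of real codimension greater than $2(m+1)\delta$. Some point of $J_mG\cdot J_mF$ is a smooth point of $W$ outside $Z$. Translating it, we find such a point $x$ in $J_mF$. We restrict $\alpha_m$ to $H^*_\mu(x)=\Z[u]/(\ell u)$.

The class $[W]$ restricts to the product of the weights of $\mu$ on the normal space to $W$ at $x$. All of these are nontrivial, because
\[
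 (T_xJ_mX)^\mu=T_xJ_mF\subseteq T_xW .
\]
The class $c_r^G(E)$ also restricts to a product of nontrivial weights. Since $\ell$ is prime, $\alpha_m|_x\ne0$. Thus $\alpha_m$ is not supported on $Z$. If $\delta=0$, then $\alpha_m=c_r^G(E)$.

For (2), take $\mu$ in the kernel. Then $c_r^G(E)$ has nonzero restriction to $H^*_\mu(x)$ for every $x\in J_mX$.
\end{proof}

\section{Cells and equivariant cohomology}\label{s:cells}

We now work over $\C$. Let a connected linear algebraic group $\Gamma$ act on a smooth variety $Y$.

\begin{definition}
A \define{cell} is an invariant semialgebraic submanifold $S\subseteq Y$, with unipotent stabilizers, which admits a surjective submersion $q\colon S\to\R^n$ whose fibers are the orbits.
\end{definition}

The affine families of orbits used in \cite{AS} are cells parametrized by complex affine spaces. The argument of \cite[\S2]{AS} that they are acyclic extends as follows.

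\begin{lemma}\label{l:acyclic}
The equivariant cohomology of a cell, with any coefficients, is the ordinary cohomology of a point.
\end{lemma}

\begin{proof}
Let $\sigma\subseteq\R^n$ be a ball over which $q$ has a section. The resulting equivariant map $\Gamma\times\sigma\to q^{-1}(\sigma)$ is a surjective submersion. Its fibers are cosets of unipotent groups, so they are contractible. Such a submersion is a Serre fibration \cite{Meigniez}, hence a weak equivalence. Thus $H_\Gamma^*(q^{-1}\sigma)=H^*(\sigma)$. The Leray spectral sequence for $E\Gamma\times^\Gamma S\to\R^n$ completes the proof.
\end{proof}

\begin{lemma}\label{l:step}
Suppose the non-unipotent locus in $Y$ has real codimension greater than $p$. Let $Z\subseteq Y$ be an invariant closed semialgebraic set of real codimension at least $p$. Then there is an invariant closed semialgebraic set $Z'\subseteq Z$, of real codimension greater than $p$, such that $Z\setminus Z'$ is a finite disjoint union of cells of real codimension $p$, each open in $Z$.
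\end{lemma}

\begin{proof}
Let $Y'$ be the Zariski closure of the non-unipotent locus. By Rosenlicht's theorem on rational quotients, generic smoothness and noetherian induction, $Y\setminus Y'$ is a finite disjoint union of smooth invariant subvarieties $W_i$, each with a smooth map $q_i\colon W_i\to B_i$ onto a smooth affine variety whose fibers are the orbits.

Every semialgebraic set is a finite disjoint union of semialgebraic submanifolds diffeomorphic to Euclidean spaces \cite[Proposition~2.9.10]{BCR}. Applying this to the sets $q_i(Z\cap W_i)$, we write $Z\setminus Y'$ as a finite disjoint union of cells $S_a=q_{i(a)}^{-1}(\sigma_a)$.

Let $A$ be the closure of the union of $Z\cap Y'$, the cells of codimension greater than $p$, and the frontiers $\overline{S_a}\setminus S_a$ of the cells of codimension $p$. This invariant set has codimension greater than $p$ \cite[\S2.8]{BCR}. The sets $S_a\setminus A$ are closed in $Z\setminus A$ and form a finite partition of it, so they are open in $Z$.

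Each nonempty $S_a\setminus A$ is the preimage of an open semialgebraic subset of $\sigma_a$. Decompose this subset as before, and keep the pieces of full dimension, which are open in $\sigma_a$. Their preimages are disjoint cells, open in $Z$. Take $Z'$ to be the complement of their union.
\end{proof}

\begin{definition}
A $J_\infty G$-invariant \define{cell filtration} is a sequence
\[
 J_\infty X=Z^0\supseteq Z^1\supseteq Z^2\supseteq\cdots
\]
of invariant closed semialgebraic cylinders with the following properties. The real codimension of $Z^p$ is at least $p$. The difference $Z^p\setminus Z^{p+1}$ is a finite disjoint union of relatively open pieces, each the preimage of a cell of real codimension $p$ for $J_mG$ acting on some $J_mX$. We define $G$-invariant cell filtrations in the same way, using cells for $G$.
\end{definition}

Given a cell filtration, fix a large integer $n$, and work at a level $m$ where everything up to $Z^{n+1}$ is defined. Put $M^p=J_mX\setminus Z^{p+1}$. The set $M^p\setminus M^{p-1}$ is a closed submanifold of $M^p$, of codimension $p$. Its components are equivariantly acyclic by Lemma~\ref{l:acyclic}, so their normal bundles are equivariantly orientable. By the Thom isomorphism, $H^j_G(M^p,M^{p-1})=0$ for $j\ne p$, and
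\[
 C^p:=H_G^p(M^p,M^{p-1})
\]
is free on the co-oriented cells of codimension $p$. The connecting maps of triples make $C^\bullet$ into a complex, the \define{cellular cochain complex}. It does not depend on $m$.

As for a CW complex, $H_G^*(M^n)$ is the cohomology of $C^0\to\dots\to C^n$. Moreover, $H_G^j(M^n)=H_G^jX$ for $j<n$, because $Z^{n+1}$ has real codimension greater than $n$. Hence
\begin{equation}\label{e:cellular}
 H_G^*X=H^*(C^\bullet).
\end{equation}
Since $H^p_G(M^{p-1})=0$, every class of degree $p$ is supported on $Z^p$.

\begin{theorem}\label{t:main}
Let $\Gamma$ be either $J_\infty G$ or $G$. In the first case let $H$ be the stabilizer of a general point of $X$, and in the second let $H$ be the kernel of the action. The following are equivalent.
\begin{enumerate}
\item $H$ is unipotent.
\item The map $\CH^*(J_\infty X;\Gamma)\to A_G^*X$ is an isomorphism.
\item This map is surjective.
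\item $J_\infty X$ has a $\Gamma$-invariant cell filtration, so that \eqref{e:cellular} holds.
\item For all $p$, every class in $H_G^pX$ is supported on a $\Gamma$-invariant closed semialgebraic cylinder of real codimension at least $p$.
\end{enumerate}
When these hold and $\Gamma=J_\infty G$, the filtration can be chosen so that $Z^p$ is pulled back from $J_mX$ whenever $p\le2(m+1)\delta$.
\end{theorem}

\begin{proof}
Theorem~\ref{t:chow} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. We have just seen that (4)$\Rightarrow$(5). Proposition~\ref{p:sharp} shows that each of (3) and (5) implies (1).

Assume (1), and let $b_m$ be $(m+1)\delta$ or $m+1-\dim G$ according to the case. Suppose $Z^p$ has been constructed. Let $m$ be least with $2b_m>p$. By induction, $Z^p$ is pulled back from $J_mX$. Proposition~\ref{p:stab} allows us to apply Lemma~\ref{l:step} in $J_mX$, which produces $Z^{p+1}$ at the same level. This proves (4) and the last assertion.
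\end{proof}

The cells of an affine paving all have even real codimension, which is why no cancellation occurs in \cite[Theorem~5.7]{AS}. Without a paving, one has the following statement about bases.

\begin{corollary}\label{c:basis}
Suppose $\delta>0$. The classes of $J_\infty G$-invariant irreducible closed cylinders span $H_G^{2k}X$ if and only if the cycle map $A_G^kX\to H_G^{2k}X$ is surjective. In that case, some of them form a basis of $H_G^{2k}(X;\Q)$. If moreover $H_G^{2k}X$ is free of rank different from one, it has a $\Z$-basis of classes of effective invariant cycles.
\end{corollary}

\begin{proof}
Only the last statement needs an argument. Suppose the rank is at least two. Let $p_1,\dots,p_s$ be classes of invariant cylinders which generate the group, and put $p=\sum p_i$. Write $p$ as a multiple of a primitive vector $f$, and extend $f$ to a basis $f,g,\dots$. For large $N$, the primitive vector $e_1=g+Np$ is an integer combination of the $p_i$ with all coefficients positive. Extend $e_1$ to a basis, and add a large multiple of $e_1$ to each of the other basis vectors.
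\end{proof}

The corollary applies, for instance, to all generically free representations of products of general linear groups. The exception in rank one cannot be removed.

\begin{example}\label{ex:23}
Let $\C^*$ act on $\A^2$ with weights $2$ and $3$, so that $\delta=1$ and $H^*_{\C^*}\A^2=\Z[u]$. An invariant hypersurface in $J_m\A^2$ is defined by a nonconstant homogeneous polynomial in variables of weights $2$ and $3$. Its class is therefore $au$ with $a\ge2$. So no effective invariant cycle generates $H^2_{\C^*}\A^2$, and there is no equivariant affine paving. The generator $u$ is the difference of the classes of the two axes.
\end{example}

\section{Multiplication of classes}\label{s:mult}

The next result describes the product in Theorem~\ref{t:chow}. It needs no assumption on stabilizers or on singularities, in contrast with the product formulas of \cite[\S\S6--7]{AS}.

\begin{theorem}\label{t:fusion}
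Let $\Gamma$ be $J_\infty G$ or $G$. Let $C$ and $C'$ be $\Gamma$-invariant irreducible closed cylinders, of codimensions $k$ and $k'$. There is a $\Gamma$-invariant closed cylinder subscheme $C*C'$, empty or of pure codimension $k+k'$, with the following properties.
\begin{enumerate}
\item $[C*C']=[C]\cdot[C']$ in $A_G^*X$.
\item Let $f$ be regular on an open set $X_0\subseteq X$. If $f$ has order at least $e$ on $C\cap J_\infty X_0$ and at least $e'$ on $C'\cap J_\infty X_0$, then $(C*C')\cap J_\infty X_0$ is a subscheme of $\Cont^{\ge e+e'}(f)$.
\item A constant arc lying in both $C$ and $C'$ lies in $C*C'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $C$ and $C'$ come from integral subschemes $W\subseteq J_{a-1}X$ and $W'\subseteq J_{b-1}X$. The scheme $\mathcal D=\{t^a(t-s)^b=0\}\subseteq\A^2$ is finite and flat over the $s$-line. Let $\cX\to\A^1$ be the Weil restriction parametrizing maps from the fibers of $\mathcal D$ to $X$. It is smooth, and
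\[
 \cX_0=J_{a+b-1}X,\qquad \cX|_{\Gm}=J_{a-1}X\times J_{b-1}X\times\Gm .
\]
It is a scheme, being covered by $\cX|_{\Gm}$ and the Weil restrictions of affine open subsets of $X$.

Let $\cZ\subseteq\cX$ be the scheme-theoretic closure of $W\times W'\times\Gm$. It is flat over $\A^1$. Define $C*C'$ to be the cylinder over the fiber $\cZ_0$. Increasing $a$ and $b$ replaces $\cX$ by a scheme smooth over it, and closure commutes with flat pullback. So $C*C'$ does not depend on $a$ and $b$.

The constant group $G$ preserves $\cZ$. If $\Gamma=J_\infty G$, the Weil restriction of $G$ is a smooth group scheme over $\A^1$ which preserves $\cZ$ over $\Gm$, hence everywhere by flatness. In both cases $C*C'$ is $\Gamma$-invariant.

Let $\ev,\ev'\colon\cX\to X$ be evaluation at $t=0$ and at $t=s$. The class
\[
 [\cZ]-\ev^*[C]\cdot{\ev'}^*[C']\in A_G^*\cX
\]
vanishes over $\Gm$, so it is pushed forward from $\cX_0$. The normal bundle of $\cX_0$ is equivariantly trivial, so this class restricts to zero on $\cX_0$. There $\ev=\ev'$ is the projection to $X$, and (1) follows.

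For (2), take $a\ge e$ and $b\ge e'$. The remainder of $f(\gamma(t))$ modulo $t^e(t-s)^{e'}$ has coefficients which are regular functions of $(\gamma,s)$ on the Weil restriction of $X_0$. They vanish on $\cZ$ over $\Gm$, hence on $\cZ$. Now set $s=0$. For (3), the constant map defines a section of $\cX\to\A^1$ which lies in $\cZ$.
\end{proof}

In particular, for any action the invariant cylinders span a subring of $A_G^*X$, and a product of effective invariant classes is effective.

\section{Example: spherical varieties}\label{s:spherical}

When $\delta=0$, the subring spanned by $J_\infty G$-invariant cylinders is proper. We compute it when $G$ is reductive and $X$ is spherical, that is, when a Borel subgroup $B$ has an open orbit.

Let $X^\circ$ be the open $G$-orbit. Let $M$ be the lattice of weights $\chi$ of the $B$-eigenfunctions $f_\chi\in\C(X)$, and let $N$ be its dual. A valuation defines a point of $N_\Q$ by restriction to the $f_\chi$. For a $G$-orbit $O\subseteq X$, let $\sigma_O\subseteq N_\Q$ be the cone spanned by the valuations of the $B$-stable prime divisors containing $O$. Let $X_O$ be the complement of the other $B$-stable prime divisors. We use the following facts.
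\begin{enumerate}
\item[(S1)] The $G$-invariant valuations embed in $N_\Q$ as a convex cone $\cV$. A valuation $v\in\cV$ has a center on $X$ containing $O$ if and only if $v\in\sigma_O$. The function $f_\chi$ is regular on $X_O$ if and only if $\chi\in\sigma_O^\vee$. See \cite{Knop}.
\item[(S2)] For $\gamma\in X^\circ(\C((t)))$, set $v_\gamma(f)=\ord_tf(g\gamma)$ with $g\in G$ general. Then $\gamma\mapsto v_\gamma$ induces a bijection from the set of $G(\C[[t]])$-orbits to $\cV\cap N$. See \cite[\S4]{LV} and \cite[\S8.2]{GN}.
\item[(S3)] There is a rational volume form $\omega$ whose divisor on any normal equivariant embedding of $X^\circ$ is $-\sum a_DD$. The sum is over all $B$-stable prime divisors, $a_D\ge1$, and $a_D=1$ if $D$ is $G$-stable \cite[\S4]{BriCurves}. A $B$-stable Cartier divisor agrees on $X_O$ with the divisor of some $f_\chi$ \cite{BriPic}.
\end{enumerate}

Put $\Lambda=\bigcup_O\sigma_O\cap\cV\cap N$. By (S1) and (S2), the arcs on $X$ which meet $X^\circ$ form orbits $C_v$ indexed by $v\in\Lambda$.

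Write a nonzero $v\in\Lambda$ as $q\ord_E$, where $E$ is an invariant prime divisor on an equivariant resolution $\pi\colon X'\to X$. By (S2), $C_v$ is the image of the set of arcs on $X'$ which have contact order $q$ with $E$ at a point of its open orbit. The change of variables formula \cite[\S\S1--2]{ELM} shows that $C_v$ is a cylinder whose generic arc induces the valuation $v$, and that its codimension is
\[
 \kappa(v)=q\bigl(1+\ord_EK_{X'/X}\bigr).
\]
We set $\kappa(0)=0$.

By (S3), there is a weight $\chi_O$ such that $f_{\chi_O}\omega$ generates the canonical sheaf on $X_O$. Taking its order along $E$ gives
\begin{equation}\label{e:kappa}
 \kappa(v)=\langle\chi_O,v\rangle\qquad\text{for }v\in\sigma_O\cap\Lambda .
\end{equation}
The weight $\chi_O$ takes the value $a_D\ge1$ on the generator of $\sigma_O$ given by $D$, so it is positive on $\sigma_O\setminus\{0\}$.

\begin{theorem}\label{t:spherical}
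Let $X$ be a smooth spherical variety. The $J_\infty G$-invariant irreducible closed cylinders are the $\overline{C_v}$, for $v\in\Lambda$. Their classes are linearly independent in $H_G^*(X;\Q)$, and in $A_G^*X$ they satisfy
\[
 [\overline{C_u}]\cdot[\overline{C_v}]=
 \begin{cases}[\overline{C_{u+v}}]&\text{if $u,v\in\sigma_O$ for some orbit $O$,}\\ 0&\text{otherwise.}\end{cases}
\]
As a graded vector space, $H_G^*(X;\Q)\cong\bigoplus_{v\in\Lambda}H_G^{*-2\kappa(v)}(C_v;\Q)$.
\end{theorem}

For toric varieties this is \cite[Corollary~9.3]{AS}.

\begin{proof}
By \eqref{e:kappa}, only finitely many $v$ have $\kappa(v)\le k$. The complement of all the $C_v$ consists of arcs in $X\setminus X^\circ$, so the complement of those with $\kappa(v)\le k$ is a cylinder of codimension greater than $k$ \cite[Proposition~5.11]{EM}. Thus, for large $m$, the scheme $J_mX$ is the union of finitely many orbits of codimension at most $k$ and an invariant closed set of larger codimension. This proves the first assertion.

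The rational equivariant cohomology of an orbit is that of the classifying space of a linear algebraic group, so it lies in even degrees. Hence the Gysin sequences obtained by adding orbits in order of codimension are short exact. This gives the direct sum decomposition and the linear independence.

Let $\overline{C_w}$ be a component of $\overline{C_u}*\overline{C_v}$, and let $O$ be the open orbit in the center of $w$. By Theorem~\ref{t:fusion}(2), this center lies in the centers of $u$ and of $v$. So $u,v,w\in\sigma_O$. In particular, the product is zero if no cone contains both $u$ and $v$.

Applying Theorem~\ref{t:fusion}(2) to the $f_\chi$ with $\chi\in\sigma_O^\vee$ gives $w-u-v\in\sigma_O$. Also $\kappa(w)=\kappa(u)+\kappa(v)$. By \eqref{e:kappa} and the positivity of $\chi_O$, we conclude that $w=u+v$.

Conversely, suppose $u,v\in\sigma_O$. The cylinders $\overline{C_u}$ and $\overline{C_v}$ are stable under rescaling $t$, so they contain the constant arcs at all points of their centers. Both centers contain $O$, so $\overline{C_u}*\overline{C_v}$ is nonempty by Theorem~\ref{t:fusion}(3).

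It remains to show that this scheme is generically reduced. We may assume that $w=u+v$ is nonzero. By Sumihiro's theorem, we may replace $X$ by an invariant neighborhood of $O$ carrying an ample linearized line bundle $L$. For large $n$, some $B$-eigensection $s_0$ of $L^n$, say of weight $\lambda_0$, does not vanish identically on $O$. Let $X_0=\{s_0\ne0\}$.

The module $H^0(X,L^n)=\bigoplus V_\lambda$ is multiplicity free. For $z\in\sigma_O\cap\cV$, the value $z(s/s_0)$ is the order of the section $s$ along $z$. The sections of order at least $e$ form a submodule. Therefore, if $s=\sum s_\lambda$ with $0\ne s_\lambda\in V_\lambda$, then
\[
 z(s_\lambda/s_0)=\langle\lambda-\lambda_0,z\rangle,\qquad z(s/s_0)=\min_\lambda z(s_\lambda/s_0).
\]
The first expression is additive in $z$. Applying Theorem~\ref{t:fusion}(2) to each $s_\lambda/s_0$, we get an inclusion of schemes
\begin{equation}\label{e:contain}
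 (\overline{C_u}*\overline{C_v})\cap J_\infty X_0\subseteq\Cont^{\ge w(a)}(a)\qquad\text{for every }a=s/s_0\neq0 .
\end{equation}

Write $w=q\ord_E$ as above. Choose rational functions $y_1,\dots,y_d$ which are \'etale coordinates at a general point of $E$, where $y_1$ defines $E$ and the others are units. For large $n$ we can write $y_i=a_i/b_i$, with $a_i$ and $b_i$ of the form $s/s_0$. Let $\gamma$ be a general arc in $C_w$, so that these functions have orders $w(a_i)$ and $w(b_i)$ along $\gamma$.

A tangent vector at $\gamma$ is an element $\xi$ of the free $\C[[t]]$-module $\gamma^*TX$. If it is tangent to $\overline{C_u}*\overline{C_v}$, then \eqref{e:contain} gives
\[
 \frac{\xi(y_i)}{y_i(\gamma)}=\frac{\xi(a_i)}{a_i(\gamma)}-\frac{\xi(b_i)}{b_i(\gamma)}\in\C[[t]].
\]
So $\xi$ lies in the submodule spanned by the $y_i\,\partial/\partial y_i$. This submodule has colength $q+q\ord_EK_{X'/X}=\kappa(w)$. Thus the tangent space has codimension at least $\kappa(w)$, and the scheme is smooth at $\gamma$.
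\end{proof}

\section{Example: determinantal varieties}\label{s:gln}

Let $G=GL_n$ act on $n\times n$ matrices by left multiplication, so that the equivariant cohomology is $\Z[c_1,\dots,c_n]$. Let $V_r$ be defined by the maximal minors of the first $n+1-r$ columns. By the Thom--Porteous formula, $[V_r]=c_r$.

For a partition $\lambda$ with at most $n$ parts, put $m_r=\lambda_r-\lambda_{r+1}$ and $d_j=m_{n+1-j}$, and set
\[
 C_\lambda=\bigcap_r\Cont^{\lambda_r}(V_r),\qquad C_{\ge\lambda}=\bigcap_r\Cont^{\ge\lambda_r}(V_r).
\]
The second intersection is scheme-theoretic. The set $C_\lambda$ is swept out, under $J_\infty G$, by the upper triangular matrices with diagonal $t^{d_1},\dots,t^{d_n}$. It is an irreducible cylinder of codimension $|\lambda|$, and the classes $[\overline{C_\lambda}]$ form a $\Z$-basis \cite[\S10]{AS}.

\begin{lemma}\label{l:det}
The scheme $C_{\ge\lambda}$ is generically reduced, and its support is $\overline{C_\lambda}$.
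\end{lemma}

\begin{proof}
No cylinder is contained in $J_\infty V_1$, so the generic point of a component of $C_{\ge\lambda}$ lies in some $C_\nu$ with $\nu\supseteq\lambda$. For the statement about the support, it is thus enough to show that $C_\nu\subseteq\overline{C_\lambda}$ when $\nu$ is obtained from $\lambda$ by adding one box, say in row $n+1-j$.

Let $A\in C_\nu$ be upper triangular as above, so that $A_{jj}=t^{d_j+1}$. By density, we may assume that the entries above the diagonal are units. If $j<n$, add $\epsilon t^{d_j}$ times column $j+1$ to column $j$. If $j=n$, add $\epsilon t^{d_n}$ to $A_{nn}$. For $\epsilon\ne0$ this lowers the contact order with $V_{n+1-j}$ by one and preserves the other contact orders. So $A\in\overline{C_\lambda}$.

Next let $\xi$ be tangent to $C_{\ge\lambda}$ at the diagonal matrix $(t^{d_1},\dots,t^{d_n})$. For $i\ge j$, differentiate the minor on the first $j$ columns and the rows $1,\dots,j-1,i$. This gives $\ord_t\xi_{ij}\ge d_j$, directly for $i>j$ and by induction on $j$ for $i=j$. These are $\sum_j(n+1-j)d_j=|\lambda|$ independent conditions. Hence $C_{\ge\lambda}$ is smooth at this point.
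\end{proof}

\begin{theorem}[{\cite[Conjecture~10.6]{AS}}]\label{t:gln}
For every $\lambda$, we have
\[
 [C_{\ge\lambda}]=[\overline{C_\lambda}]=c_1^{m_1}\cdots c_n^{m_n}.
\]
\end{theorem}

\begin{proof}
The first equality is Lemma~\ref{l:det}. By Theorem~\ref{t:fusion}, $\overline{C_\lambda}*\overline{C_\nu}$ is a subscheme of $C_{\ge\lambda+\nu}$, of pure codimension $|\lambda|+|\nu|$, and it contains the zero arc. By Lemma~\ref{l:det}, its cycle is $\overline{C_{\lambda+\nu}}$. Thus $\lambda\mapsto[\overline{C_\lambda}]$ takes sums to products. For $\lambda=(1^r)$ the class is $[V_r]=c_r$.
\end{proof}

Now let $P\subseteq G$ be the group of block upper triangular matrices determined by $0=r_0<r_1<\dots<r_{k+1}=n$. Let $\mathfrak p$ be its Lie algebra, on which $P$ acts by left multiplication, and let $Y=G\times^P\mathfrak p$. Then $H_G^*Y=H_G^*(G/P)=H_P^*(\mathrm{pt})$.

For $r_i<r\le r_{i+1}$, put $j=n+1-r$. The proper transform $\widetilde V_j\subseteq Y$ considered in \cite[\S10]{AS} is induced from the locus in $\mathfrak p$ where the first $r-r_i$ columns of the $(i+1)$st diagonal block are dependent. Let $c_{j,\mathbf r}$ be the Chern class of degree $r_{i+1}+1-r$ of the standard representation of this block. Given $m_1,\dots,m_n\ge0$, put $\tilde\lambda_j=m_j+\dots+m_{n-r_i}$.

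\begin{corollary}[{\cite[Conjecture~10.11]{AS}}]\label{c:flag}
In $H_G^*(G/P)$, we have
\[
 \Bigl[\,\bigcap_j\Cont^{\ge\tilde\lambda_j}(\widetilde V_j)\Bigr]
 =\Bigl[\,\overline{\bigcap_j\Cont^{\tilde\lambda_j}(\widetilde V_j)}\,\Bigr]
 =c_{1,\mathbf r}^{m_1}\cdots c_{n,\mathbf r}^{m_n}.
\]
\end{corollary}

\begin{proof}
We have $J_mY=J_mG\times^{J_mP}J_m\mathfrak p$, so we may compute in $H_P^*(J_m\mathfrak p)$. The projection of $\mathfrak p$ to the product of its diagonal blocks is smooth, and equivariant for the projection of $P$ to its Levi quotient. The two loci are the preimages of products, over the blocks, of the loci in Theorem~\ref{t:gln}. Their classes are the products of the classes given by that theorem.
\end{proof}

\section{Final remarks}\label{s:final}

When $\delta=0$, the map $\CH^*(J_\infty X;J_\infty G)\to A_G^*X$ is never surjective. It is injective for spherical varieties by Theorem~\ref{t:spherical}, but not in general. Let $SL_2$ act on $\mathfrak{sl}_2$, and let $C$ be the cylinder of arcs through the origin, which has codimension three. Away from $C$, the map $\det\colon J_m\mathfrak{sl}_2\to J_m\A^1$ is smooth and its fibers are orbits. So an invariant irreducible cylinder $W$ of codimension two is the closure of the preimage, outside $C$, of a cylinder $W'$ of codimension two, and its invariant rational functions come from $W'$. If $W\supseteq C$, then $W'=t^2\C[[t]]$, which $C$ dominates. Hence $C$ occurs in no relation, and it has infinite order in $\CH^3$. On the other hand, $A^3_{SL_2}(\mathfrak{sl}_2)=0$.

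Some questions remain. For nonsolvable $G$, our results locate the first degree in which $m$-jets do not suffice only between $(m+1)\delta+1$ and $(m+1)\delta+r$. The converse statements use generic smoothness, and we do not claim them in positive characteristic. Finally, we have not treated singular $X$. For orbifolds, one may hope for a version of Theorem~\ref{t:main} with twisted arcs, along the lines suggested in \cite[\S11]{AS}.

\end{document}
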